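# One letter of look-ahead: a short proof of the Nivat theorem for weighted timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droste and Perevoshchikov proved a Nivat theorem for weighted timed automata over timed valuation monoids. We prove it at full strength, replacing their three closure lemmas by one construction and one bijection between runs. We then prove their second main result, the equivalence of these automata with restricted weighted relative distance logic, using only the classical theorem on monadic second-order logic over untimed words. Finally, we determine to what extent the two theorems need idempotence.

## 1. Known results and what is new

Nivat's decomposition of rational transductions [8] was extended to semiring-weighted automata by Droste and Kuske [4]. Droste and Perevoshchikov extended it to weighted timed automata [5, Theorem 5.1]; this is Theorem 1 below. They deduced a weighted version of Wilke's logical characterization of timed automata [12], which is Theorem 3 below. Quaas [10] had earlier given a logic for timed automata over semirings, and Herrmann and Vogler [7] later gave a different logic for automata with data storage.

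The simplest proofs of Theorems 1 and 3 that I know are those of [5]. To turn a Nivat decomposition into an automaton, [5] combines three constructions, whose details are omitted there:

1. an unambiguous weighted automaton for the valuation function;
2. a product with a timed automaton, for which unambiguous languages and idempotent monoids are separate cases;
3. a renaming construction, following Droste and Vogler [6].

For untimed automata with weights only on edges, Perevoshchikov [9, Section 3] needs two steps: weight the edges, then rename as in [6]. The first step does not apply to weights on locations.

**What is new.**

- **One construction for Theorem 1.** The construction of [6] stores the *previous* letter in the state. We observe that its mirror image, which stores the *next* letter, does all three jobs at once. No auxiliary weighted automaton, product or closure lemma is needed. The unambiguous and idempotent cases follow from a single identity. The complete proof is Section 3, and it relies on no other result.
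- **Fewer ingredients for Theorem 3.** The proof in [5] merges each formula into a single canonical sentence, proves a second Nivat theorem for the logic, and invokes Wilke's theorem. We split a formula into summands and obtain a sequential timed automaton for each. Wilke's theorem is not assumed.
- **Exact conditions concerning idempotence.** These are in Section 5, on which the two main proofs do not depend.

The easy direction of Theorem 1, which uses edges as letters, is the argument of [4, 5]. Identifying a clock with its set of reset positions is Wilke's idea [12], and describing runs by set variables is Büchi's [2].

## 2. Definitions and the main theorem

An *alphabet* is a nonempty finite set. A *timed word* over a set $\Sigma$ is a sequence $w=(a_1,t_1)\cdots(a_n,t_n)$ with $n\ge1$, letters $a_i\in\Sigma$ and delays $t_i\in\mathbb R_{\ge0}$. These words form the set $\mathbb T\Sigma^+$. A map on letters acts on timed words letter by letter and keeps the delays.

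A *timed automaton* $(L,C,I,E,F)$ over an alphabet $\Sigma$ has finite sets of locations $L$, clocks $C$ and edges $E$, and sets $I,F\subseteq L$ of initial and final locations. An edge is a tuple $(\ell,a,\phi,\Lambda,\ell')$ consisting of a source, a label, a guard, a reset set $\Lambda\subseteq C$ and a target. A guard is a possibly empty conjunction of conditions $z\bowtie c$, where $z\in C$, $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

A *run* on $w$ is a sequence $(e_1,t_1)\cdots(e_n,t_n)$ such that $e_1\cdots e_n$ is a path from $I$ to $F$ labelled $a_1\cdots a_n$ and all its guards hold. Here the clocks start at $0$, and step $i$ advances them by $t_i$, tests the guard of $e_i$, and then sets the clocks in its reset set to $0$. We write $\mathrm{Run}_{\mathcal A}(w)$ for the set of runs of $\mathcal A$ on $w$. The automaton *recognizes* the set of words that have a run. It is

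- *unambiguous* if every word has at most one run;
- *deterministic* if $|I|=1$ and distinct edges with the same source and label have incompatible guards;
- *sequential* if $|I|=1$ and no two distinct edges have the same source and label.

Sequential automata are deterministic, and deterministic automata are unambiguous.

A *timed valuation monoid* $\mathbb M=(M,+,\mathrm{val},\mathbf 0)$ is a commutative monoid $(M,+,\mathbf 0)$ with an arbitrary map $\mathrm{val}:\mathbb T(M\times M)^+\to M$. It is *idempotent* if $m+m=m$ for all $m$. For $k\in\mathbb N$, we write $k\cdot m$ for the sum of $k$ copies of $m$.

A *weighted timed automaton* (WTA) $\mathcal A$ is a timed automaton with a map $\mathrm{wt}:L\cup E\to M$. For an edge $e$ with source $\ell$, put $g_{\mathcal A}(e)=(\mathrm{wt}(\ell),\mathrm{wt}(e))$. The *behaviour* of $\mathcal A$ is
$$\|\mathcal A\|(w)=\sum_{\rho\in\mathrm{Run}_{\mathcal A}(w)}\mathrm{val}(g_{\mathcal A}(\rho)).\tag{1}$$
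We may assume $E\neq\emptyset$, by adding an unreachable location with a loop.

Fix $\Sigma$ and $\mathbb M$. Let $\mathrm{Rec}$ be the set of behaviours of WTA. Let $\mathcal N$ be the set of functions
$$h((\mathrm{val}\circ g)\cap\mathcal L):\quad w\longmapsto\sum_{v\in\mathcal L,\ h(v)=w}\mathrm{val}(g(v)),\tag{2}$$
where $\Gamma$ is an alphabet, $h:\Gamma\to\Sigma$ and $g:\Gamma\to M\times M$ are maps, and $\mathcal L\subseteq\mathbb T\Gamma^+$ is recognized by a timed automaton. Requiring this automaton to be sequential, deterministic or unambiguous gives the classes
$$\mathcal N^{\rm Seq}\subseteq\mathcal N^{\rm Det}\subseteq\mathcal N^{\rm Unamb}\subseteq\mathcal N.$$

**Theorem 1** ([5]). *For every alphabet and every timed valuation monoid,*
$$\mathrm{Rec}=\mathcal N^{\rm Seq}=\mathcal N^{\rm Det}=\mathcal N^{\rm Unamb}\subseteq\mathcal N.$$
*If the monoid is idempotent, then $\mathrm{Rec}=\mathcal N$.*

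## 3. Proof of Theorem 1

There are two obstacles to realizing (2) by a WTA. The first component of $g(\gamma)$ must sit on the location visited *before* $\gamma$ is read. Also, replacing labels by their images under $h$ can merge distinct edges. Storing the next letter in the location removes both obstacles.

**Lemma 2.** *Let $\mathcal B=(L,C,I,E,F)$ be any timed automaton over $\Gamma$, and let $h:\Gamma\to\Sigma$ and $g=(g_1,g_2):\Gamma\to M\times M$. There is a WTA $\mathcal A$ over $\Sigma$ with*
$$\|\mathcal A\|(w)=\sum_{v:\ h(v)=w}|\mathrm{Run}_{\mathcal B}(v)|\cdot\mathrm{val}(g(v)).\tag{3}$$

*Proof.* Fix $\gamma_*\in\Gamma$. Give $\mathcal A$ the clocks $C$, locations $L\times\Gamma$, initial locations $I\times\Gamma$ and final locations $F\times\{\gamma_*\}$. For every edge $(\ell,\gamma,\phi,\Lambda,\ell')$ of $\mathcal B$ and every $\gamma'\in\Gamma$, give it the edge
$$(\ell,\gamma)\xrightarrow{\ h(\gamma),\ \phi,\ \Lambda\ }(\ell',\gamma').$$
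The location $(\ell,\gamma)$ has weight $g_1(\gamma)$, and all edges leaving it have weight $g_2(\gamma)$.

An edge of $\mathcal A$ determines the edge of $\mathcal B$ it came from, and has the same guard and resets. So a run of $\mathcal A$ on $w$ projects to a run of $\mathcal B$ on some $v$ with $h(v)=w$. Conversely, take a run of $\mathcal B$ through $\ell_0,\dots,\ell_n$ on such a word $v=(\gamma_1,t_1)\cdots(\gamma_n,t_n)$. It is the projection of exactly one run of $\mathcal A$, which passes through
$$(\ell_0,\gamma_1),\ (\ell_1,\gamma_2),\ \dots,\ (\ell_{n-1},\gamma_n),\ (\ell_n,\gamma_*).$$
That run contributes $\mathrm{val}(g(v))$ to (1). Summing gives (3). ∎

*Proof of Theorem 1.* Let $\mathcal B$ recognize $\mathcal L$. The coefficient $|\mathrm{Run}_{\mathcal B}(v)|$ is positive exactly when $v\in\mathcal L$. Hence (3) equals (2) if $\mathcal B$ is unambiguous or if $+$ is idempotent. This gives $\mathcal N^{\rm Unamb}\subseteq\mathrm{Rec}$ always, and $\mathcal N\subseteq\mathrm{Rec}$ in the idempotent case.

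It remains to show $\mathrm{Rec}\subseteq\mathcal N^{\rm Seq}$. Given a WTA $\mathcal A$, take $\Gamma=E$ and $g=g_{\mathcal A}$, let $h$ send each edge to its label, and let $\mathcal L\subseteq\mathbb TE^+$ be the set of all runs. Then (2) is exactly (1).

To recognize $\mathcal L$, relabel each edge $e$ by the letter $e$. Add a new location as the only initial one, and give it an outgoing copy of each edge leaving $I$. At most one edge labelled $e$ leaves any location, so this automaton is sequential. ∎

## 4. The logical characterization

### Definitions

For a timed word $w$, a position $i$ and a set $Y$ of positions, put
$$\delta_w(Y,i)=t_{j+1}+\dots+t_i,\qquad j=\max(\{0\}\cup\{p\in Y:p<i\}).$$
The only fact about clocks that we need is immediate from their definition:

> $(*)$ A clock that is reset exactly at the steps in $Y$ has value $\delta_w(Y,i)$ when the $i$-th guard is tested.

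Monadic second-order logic (MSO) on words has atoms $P_a(x)$, $x\le y$ and $X(x)$, Boolean connectives, and quantifiers over positions and sets of positions. *Relative distance logic* adds *distance atoms* $\mathrm d^{\bowtie c}(X,x)$, meaning $\delta_w(X,x)\bowtie c$.

A *test* is a formula of this logic that quantifies no set variable occurring in one of its distance atoms. Tests form the class $\mathrm{Rdl}^{\leftarrow}$ of [5]. We rename bound variables whenever needed to avoid clashes, so Boolean combinations of tests are tests.

A *timed pv-monoid* is a timed valuation monoid with a binary operation $\diamond$ and an element $\mathbf 1$ such that:

- $m\diamond\mathbf 1=\mathbf 1\diamond m=m$ and $m\diamond\mathbf 0=\mathbf 0\diamond m=\mathbf 0$;
- $\mathrm{val}(u)=\mathbf 1$ if all letters of $u$ are $(\mathbf 1,\mathbf 1)$;
- $\mathrm{val}(u)=\mathbf 0$ if some letter of $u$ has second component $\mathbf 0$.

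We will not need the last axiom. *Weighted formulas* are given by
$$\varphi::=\mathbb B.\beta\mid m\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists x.\varphi\mid\exists X.\varphi\mid\forall y.(\varphi,\varphi),$$
where $\beta$ is a test and $m\in M$.

The value $[\![\varphi]\!](w,\sigma)\in M$ under an assignment $\sigma$ is defined as follows. The formula $\mathbb B.\beta$ has value $\mathbf 1$ if $\beta$ holds and $\mathbf 0$ otherwise, and $m$ has value $m$. The connectives $\vee$ and $\wedge$ denote $+$ and $\diamond$. An existential quantifier sums over all values of its variable. Finally, the value of $\forall y.(\varphi_1,\varphi_2)$ is $\mathrm{val}$ of the timed word with the delays of $w$ whose $i$-th letter is
$$\big([\![\varphi_1]\!](w,\sigma[y/i]),\ [\![\varphi_2]\!](w,\sigma[y/i])\big).$$

A formula is *almost Boolean* if it is built from constants and formulas $\mathbb B.\beta$ using only $\vee$ and $\wedge$. A formula is *restricted* if:

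- both arguments of each $\forall$ are almost Boolean;
- in each conjunction, both arguments are almost Boolean or one has the form $\mathbb B.\beta$;
- each constant lies in the scope of a $\forall$.

Let $\mathrm{Def}^{\rm res}$ be the set of functions $\mathbb T\Sigma^+\to M$ defined by restricted sentences.

**Theorem 3** ([5]). *For every alphabet and every idempotent timed pv-monoid, $\mathrm{Def}^{\rm res}=\mathrm{Rec}$.*

We use one outside result, which involves neither time nor weights.

**Büchi–Elgot–Trakhtenbrot theorem** (see [2, 3]). *The set of nonempty finite words satisfying an MSO sentence is accepted by a deterministic finite automaton (DFA).*

Call a formula *basic* if it has the form
$$\exists\bar Z.\big(\mathbb B.\beta\wedge\forall y.(\alpha_1,\alpha_2)\big),\tag{4}$$
where $\alpha_1,\alpha_2$ are almost Boolean and $\bar Z$ is a possibly empty list of distinct first- or second-order variables other than $y$. Basic formulas are restricted.

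### From formulas to automata

**Lemma 4.** *If $\mathbf 1+\mathbf 1=\mathbf 1$, every restricted formula is equivalent to a finite disjunction of basic formulas with no new free variables.*

*Proof.* We use structural induction.

1. A formula $\forall y.(\alpha_1,\alpha_2)$ becomes basic by taking $\beta$ to be true. The formula $\mathbb B.\beta$ is equivalent to $\mathbb B.\beta\wedge\forall y.(\mathbf 1,\mathbf 1)$.
2. Disjunctions are immediate. Existential quantifiers distribute over disjunctions, by interchanging finite sums.
3. Both $\mathbb B.\theta\wedge\varphi$ and $\varphi\wedge\mathbb B.\theta$ have the value of $\varphi$ if $\theta$ holds, and $\mathbf 0$ otherwise. So in each basic disjunct (4) of $\varphi$, rename $\bar Z$ apart from the variables of $\theta$ and replace $\beta$ by $\theta\wedge\beta$.
4. Any other restricted conjunction is almost Boolean. It contains no weighted $\forall$, and hence no constants. On $\{\mathbf 0,\mathbf 1\}$ the operations $+$ and $\diamond$ are "or" and "and". So the formula is equivalent to some $\mathbb B.\beta$, and case 1 applies. ∎

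**Lemma 5.** *Over any timed pv-monoid, a basic sentence defines a function in $\mathcal N^{\rm Seq}$.*

*Proof.* We annotate each position with the information needed to evaluate (4). The guards will check the timing information, and a DFA will check the rest.

Let $\theta_1,\dots,\theta_k$ be the tests from which $\alpha_1$ and $\alpha_2$ are built. Let $C$ be the set of second-order variables in $\bar Z$. Since (4) is a sentence, the set variable of every distance atom lies in $C$. Let $K\in\mathbb N$ bound the constants in these atoms, and partition $\mathbb R_{\ge0}$ into the intervals
$$\mathcal J=\{\{0\},(0,1),\{1\},\dots,\{K\},(K,\infty)\}.$$
For $c\le K$, the condition $r\bowtie c$ has constant truth value on each interval. Put
$$\Gamma=\Sigma\times2^{\bar Z}\times\mathcal J^C\times\{0,1\}^k.$$

For a timed word $w$ and an assignment $\sigma$ of $\bar Z$, let $w^\sigma\in\mathbb T\Gamma^+$ have the delays of $w$ and the letters $(a_i,S_i,J_i,b_i)$, where

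- $S_i$ is the set of variables in $\bar Z$ whose value is $i$ or contains $i$;
- $J_i(X)$ is the interval containing $\delta_w(\sigma(X),i)$;
- $b_i$ lists the truth values of $\theta_1,\dots,\theta_k$ under $\sigma[y/i]$.

Let $h(a,S,J,b)=a$, and let $g(a,S,J,b)$ be the pair of values of $\alpha_1,\alpha_2$ when their tests have truth values $b$. Put $\mathcal L=\{w^\sigma:(w,\sigma)\models\beta\}$. Since $\sigma\mapsto w^\sigma$ is injective, the value of (4) on $w$ is
$$\sum_{\sigma:\ (w,\sigma)\models\beta}\mathrm{val}(g(w^\sigma))=h((\mathrm{val}\circ g)\cap\mathcal L)(w).$$

It remains to recognize $\mathcal L$ sequentially. For $\theta\in\{\beta,\theta_1,\dots,\theta_k\}$, obtain $\theta^\circ$ by replacing $P_a(x)$ with "$a_x=a$" and $\mathrm d^{\bowtie c}(X,x)$ with "$J_x(X)\subseteq\{r:r\bowtie c\}$". Each replacement is a property of the letter at $x$, so $\theta^\circ$ is an ordinary MSO formula over $\Gamma$. Let $\mathrm{Mark}(\bar Z)$ say that, at every position $x$, the set $S_x$ consists of the variables whose value is or contains $x$. Take a complete DFA for the MSO sentence
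$$\exists\bar Z.\Big(\mathrm{Mark}(\bar Z)\wedge\beta^\circ\wedge\forall y.\bigwedge_{j=1}^k\big(b_y(j)=1\leftrightarrow\theta_j^\circ\big)\Big).\tag{5}$$
Use $C$ as the set of clocks. Give each transition labelled $(a,S,J,b)$ the guard $\bigwedge_{X\in C}X\in J(X)$ and the reset set $S\cap C$. This is a sequential timed automaton.

To see that it recognizes $\mathcal L$, take $v\in\mathbb T\Gamma^+$ and put $w=h(v)$. If the $S$-components of $v$ encode no assignment, then $v$ is neither accepted nor in $\mathcal L$. Otherwise they encode a unique $\sigma$. By $(*)$, all guards hold if and only if the $J$-components of $v$ are those of $w^\sigma$.

In that case each distance atom agrees with its replacement, because its test does not quantify its set variable. So (5) says precisely that $(w,\sigma)\models\beta$ and that the $b$-components of $v$ are those of $w^\sigma$. Thus $v$ is accepted if and only if $v=w^\sigma$ and $(w,\sigma)\models\beta$. ∎

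### From automata to formulas

**Lemma 6.** *Over any timed pv-monoid, the behaviour of a WTA $\mathcal A$ is defined by a basic sentence.*

*Proof.* Let $\bar Z$ consist of a set variable $X_e$ for each edge $e$ and a set variable $Y_z$ for each clock $z$. Let $\beta$ say:

- every position $i$ lies in exactly one $X_e$, whose edge we call $e_i$;
- $e_1$ starts in $I$, consecutive edges match, $e_n$ ends in $F$, and $e_i$ has label $a_i$;
- $i\in Y_z$ if and only if $e_i$ resets $z$;
- $\mathrm d^{\bowtie c}(Y_z,i)$ holds for each conjunct $z\bowtie c$ of the guard of $e_i$.

Only first-order quantifiers are needed, so $\beta$ is a test. By $(*)$, its satisfying assignments on $w$ correspond bijectively to the runs on $w$. Write $g_{\mathcal A}=(g_1,g_2)$ and put
$$\alpha_j=\bigvee_{e\in E}\big(\mathbb B.X_e(y)\wedge g_j(e)\big)\qquad(j=1,2).$$
Under a satisfying assignment, $\alpha_j$ has value $g_j(e_i)$ at $y=i$. Hence (4) evaluates to (1). ∎

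*Proof of Theorem 3.* Lemma 6 gives $\mathrm{Rec}\subseteq\mathrm{Def}^{\rm res}$. By Lemmas 4 and 5 and Theorem 1, a restricted sentence defines a finite sum of behaviours of WTA. The disjoint union of these automata has that sum as its behaviour. ∎

All the translations are effective, as in [5].

## 5. The role of idempotence

### In the Nivat theorem

In [5], one non-idempotent example with $\mathrm{Rec}\ne\mathcal N$ is given, using a theorem of Wilke on inherently ambiguous timed languages. We show directly that every non-idempotent monoid gives an example. The proof applies the rank method for unambiguous automata, which goes back to Schmidt [11], to a language of Alur and Dill [1].

**Proposition 7.** *Fix an alphabet and a commutative monoid $(M,+,\mathbf 0)$. Then $\mathrm{Rec}=\mathcal N$ holds for every choice of $\mathrm{val}$ if and only if $+$ is idempotent.*

*Proof.* Sufficiency is part of Theorem 1. For necessity, suppose $m+m\ne m$, and let $\mathrm{val}$ be constantly $m$. Let $\mathcal L$ consist of the timed words with two events exactly one time unit apart. It is recognized by guessing the first event, resetting a clock $z$, and later testing $z=1$. So the function equal to $m$ on $\mathcal L$ and $\mathbf 0$ elsewhere is in $\mathcal N$. Suppose it is the behaviour of a WTA with locations $L$ and clocks $C$. If this WTA has $N(w)$ runs on $w$, its value on $w$ is $N(w)\cdot m$.

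The set $T=\{k\in\mathbb N:m+k\cdot m=m\}$ contains $0$ and is closed under sums and nonnegative differences. Hence $T=d\mathbb N$ for some $d\ge0$, and $d\ne1$. Choose a prime $p$ dividing $d$ (any prime if $d=0$). If $w\notin\mathcal L$, then $N(w)\in T$. If $w\in\mathcal L$, then $N(w)\ge1$, because $m\ne\mathbf 0$, and $N(w)-1\in T$. So $N$ is the characteristic function of $\mathcal L$ modulo $p$.

For $A,B\subseteq\{1,\dots,n\}$, let $w_{A,B}$ use one fixed letter and have events at the absolute times
$$\frac{i}{n+1}\quad(i\in A),\qquad 1,\qquad 1+\frac{j}{n+1}\quad(j\in B).$$
Then $w_{A,B}\in\mathcal L$ if and only if $A\cap B\ne\emptyset$. Over $\mathbb F_p$, the matrix $H=(N(w_{A,B}))_{A,B}$ is therefore the all-ones matrix minus the $n$-th Kronecker power of the invertible matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its rank is at least $2^n-1$.

Now cut each run just after the event at time $1$. The prefix of the word depends only on $A$, and the suffix only on $B$. At the cut, every clock has a value in $\{0,\frac1{n+1},\dots,1\}$. So there are at most $|L|(n+2)^{|C|}$ possible pairs $q$ of a location and a clock valuation. Counting the two halves of the runs gives
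$$N(w_{A,B})=\sum_q x(A,q)\,y(q,B)$$
for suitable integers $x(A,q)$ and $y(q,B)$. Thus $H$ has rank at most $|L|(n+2)^{|C|}$, a contradiction for large $n$. ∎

### In the logical characterization

The proof of Theorem 3 used idempotence only in case 4 of Lemma 4. This leads to an exact criterion. A result for non-idempotent pv-monoids is announced, but not stated, in [5], so I claim no priority for removing idempotence as such.

**Proposition 8.** *In a timed pv-monoid, let $U$ be the closure of $\{\mathbf 0,\mathbf 1\}$ under $+$ and $\diamond$. Then $\mathrm{Def}^{\rm res}=\mathrm{Rec}$ if and only if every constant function with value in $U$ belongs to $\mathrm{Rec}$.*

*Proof.* Each such function is defined by a restricted sentence built from $\mathbb B.\mathrm{true}$ and $\mathbb B.\mathrm{false}$ using $\vee$ and $\wedge$. This proves necessity.

For sufficiency, we need only replace case 4. Let $\alpha$ be almost Boolean and free of constants. If its tests have the vector of truth values $b$, then $\alpha$ has a value $m_b\in U$. Let the test $\theta_b$ say that this vector is $b$. By hypothesis and Lemma 6, some basic sentence $\chi_b$ defines the constant $m_b$. Then $\alpha$ is equivalent to $\bigvee_b(\mathbb B.\theta_b\wedge\chi_b)$, and the rewriting of case 3 makes each disjunct basic. ∎

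The criterion holds whenever $\diamond$ distributes over $+$. In that case $U=\{k\cdot\mathbf 1:k\in\mathbb N\}$, and the constant $k\cdot\mathbf 1$ is the behaviour of $k$ disjoint copies of a one-location automaton with one unguarded loop per letter and all weights $\mathbf 1$.

The criterion can also fail. Take $M=\mathbb Z$ with its usual $+$, $0$ and $1$. Let $m\diamond m'=mm'$ if one factor is $0$ or $1$, and let $m\diamond m'=-1$ otherwise. Let $\mathrm{val}$ be $0$ if some second component is $0$, and $1$ otherwise. Every behaviour is then nonnegative, but $2\diamond2=-1\in U$.
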